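\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\Rpd}{Rpd}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fgmod}{\mathsf{mod}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
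\newcommand{\m}{\mathfrak{m}}
\newcommand{\ef}{\mathsf{f}}
\newcommand{\eh}{\mathsf{h}}
\newcommand{\syz}{\mathsf{\Omega}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\RF}{\mathcal{RF}}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\RPl}{\mathcal{RP}^{\mathrm{loc}}}
\newcommand{\LI}{\mathcal{LI}_{<\infty}}
\newcommand{\GL}{(\mathsf{GL})}
\newcommand{\FD}{(\mathsf{FD})}
\newcommand{\LF}{(\mathsf{LF})}
\newcommand{\Aone}{(\mathsf{A1})}
\newcommand{\Atwo}{(\mathsf{A2})}

\begin{document}
\title[Restricted dimensions over arbitrary noetherian rings]{Govorov--Lazard and finite deconstructibility for restricted homological dimensions over arbitrary commutative noetherian rings}
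\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C60, 13C15, 13D05, 13D07, 13D45}

\begin{abstract}
We prove that over every commutative noetherian ring $R$, and for every $n\geq 0$, the modules of restricted flat dimension at most $n$ have the Govorov--Lazard property. The modules of restricted projective dimension at most $n$ are finitely deconstructible if and only if $\dim R/\p<\infty$ for each prime $\p$ with $\depth R_\p\geq n$; in particular this holds for all $n$ exactly when $R$ has finite Krull dimension. This settles questions of Dey, Hrbek, and Le Gros. More generally, we determine which classes of modules defined by lower bounds on local depths have the Govorov--Lazard property. As a consequence, the dominant resolving subcategories over any commutative noetherian ring are classified by explicit numerical conditions.
\end{abstract}
\maketitle

\section*{Introduction}
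There are two standard ways of recovering a class of large modules from its finitely presented members. The first is modelled on the theorem of Govorov \cite{Gov65} and Lazard \cite{Laz69} on flat modules: a class has the \emph{Govorov--Lazard property} if each of its members is a direct limit of finitely presented ones. The second is modelled on projective modules: a class is \emph{finitely deconstructible} if each of its members is a direct summand of a transfinite extension of finitely presented ones.

Let $R$ be a commutative noetherian ring. For the classical dimensions, both properties impose strong conditions on $R$. Following work of Bazzoni and Herbera \cite{BH09}, Hrbek and Le Gros \cite{HLG24} proved that the modules of projective dimension at most $n$ are finitely deconstructible for all $n$ precisely when $R$ is Cohen--Macaulay. They also proved that the modules of flat dimension at most $n$ have the Govorov--Lazard property for all $n$ precisely when $R$ is almost Cohen--Macaulay.

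Dey, Hrbek, and Le Gros \cite{DHL25} took up the same problem for the classes $\RF_n$ and $\RP_n$ of modules of restricted flat and restricted projective dimension at most $n$, in the sense of Christensen, Foxby, and Frankild \cite{CFF02}. Extending a theorem of Holm \cite{Hol17}, they showed in \cite[Theorem B]{DHL25} that $\RF_n$ has the Govorov--Lazard property in three cases: when $n=0$ and $\dim R<\infty$, when $R$ is almost Cohen--Macaulay and $\dim R<\infty$, and when $R$ is Cohen--Macaulay with a pointwise dualizing module. Their results on finite deconstructibility cover the first and the third case. They asked whether the two properties hold over every $R$ \cite[Questions 2.5, 4.5, and 5.8]{DHL25}. We answer these questions completely. On the flat side no hypothesis is needed.

\begin{thmx}[Theorem~\ref{RF-GL}]\label{ThmA}
Let $R$ be a commutative noetherian ring and $n\geq0$. Every $R$-module of restricted flat dimension at most $n$ is a direct limit of finitely generated $R$-modules of restricted flat dimension at most $n$.
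\end{thmx}

On the projective side there is exactly one obstruction, and it occurs only in infinite Krull dimension. Recall that $M\in\RP_n$ means that $\Ext^{>n}_R(M,I)=0$ for all $I$ of finite injective dimension. Let $\RPl_n\subseteq\RP_n$ be the class obtained by allowing all $I$ which are \emph{locally} of finite injective dimension. The two classes have the same finitely generated members, and they coincide if $\dim R<\infty$.

\begin{thmx}[Theorems~\ref{RP-FD} and~\ref{RP-fail}]\label{ThmB}
Let $R$ be a commutative noetherian ring and $n\geq0$. Then:
\begin{enumerate}
\item The class $\RPl_n$ is finitely deconstructible.
\item The class $\RP_n$ is finitely deconstructible if and only if $\dim R/\p<\infty$ for every prime $\p$ with $\depth R_\p\geq n$.
\end{enumerate}
In particular, $\RP_n$ is finitely deconstructible for all $n\geq 0$ if and only if $\RP_0$ is, if and only if $\dim R<\infty$.
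\end{thmx}

Part (2) also corrects an assertion in \cite{DHL25}: in infinite Krull dimension, a pointwise dualizing module does not make $\RP_0$ finitely deconstructible. Example~\ref{nagata} shows this directly over a regular ring; see also Remark~\ref{correction}.

Theorem~\ref{ThmA} is a special case of a classification. Herbera, Hrbek, and Le Gros \cite[Theorem 4.17]{HHLG24} showed that the hereditary Tor-pairs generated by modules of finite flat dimension are parametrized by the functions $\ef\colon\spec R\to\ZZ$ with $0\leq\ef(\p)\leq\depth R_\p$, through the classes
$$\Ccal_\ef=\{M\in\Mod R\mid \depth M_\p\geq\ef(\p)\text{ for all }\p\in\spec R\}.$$
For primes $\p\subseteq\q$, let $A=(R/\p)_\q$ and put
$$\delta(\p,\q)=\min\{\depth\widehat A_P+\dim\widehat A/P\mid P\in\spec\widehat A,\ P\cap A=0\}.$$

\begin{thmx}[Theorem~\ref{classification}, Corollary~\ref{CMquotient}]\label{ThmC}
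Let $R$ be a commutative noetherian ring and $\ef$ a function as above. Then $\Ccal_\ef$ has the Govorov--Lazard property if and only if the following two conditions hold:
\begin{enumerate}
\item[$\Aone$] $\ef(\q)\leq\ef(\p)+\delta(\p,\q)$ for all primes $\p\subseteq\q$.
\item[$\Atwo$] For each prime $\p$, we have $\ef(\q)\leq\ef(\p)+\depth(R/\p)_\q$ for all $\q$ in a nonempty open subset of $V(\p)$.
\end{enumerate}
If $R$ is a quotient of a Cohen--Macaulay ring, this just says that $\ef(\q)\leq\ef(\p)+\hgt(\q/\p)$ for all $\p\subseteq\q$.
\end{thmx}

The closest precedent for Theorem~\ref{ThmC} is the classification of dominant resolving subcategories, due to Dao and Takahashi \cite{DT15} over Cohen--Macaulay rings and to Takahashi \cite{Tak21} in general. Takahashi's parameter set is defined by the existence of finitely generated modules with prescribed depths, and he describes it numerically under an additional assumption on the ring. Theorem~\ref{ThmC} gives a numerical description over every ring (Corollary~\ref{dominant}).

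Section~\ref{S:setup} fixes notation and collects facts on depth. In Section~\ref{S:GL} we prove Theorems~\ref{ThmC} and~\ref{ThmA}, by removing unwanted local cohomology from a finitely generated module one socle element at a time. The positive part of Theorem~\ref{ThmB} is deduced in Section~\ref{S:FD}, using the Mittag-Leffler method of Bazzoni, Herbera, and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{BH08,BS07}. Section~\ref{S:infinite} contains the negative part.

\section{Setup and preliminary results}\label{S:setup}
All rings are commutative and noetherian, with no restriction on the Krull dimension. We follow the notation of \cite{DHL25}. For a class $\Ccal\subseteq\Mod R$, its finitely generated members form the class $\Ccal^{<\omega}\subseteq\fgmod R$. We consider three properties of $\Ccal$:
\begin{enumerate}
\item[$\GL$] Each $M\in\Ccal$ is a direct limit of modules in $\Ccal^{<\omega}$.
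\item[$\FD$] Each $M\in\Ccal$ is a direct summand of a $\Ccal^{<\omega}$-filtered module, that is, of a transfinite extension of modules in $\Ccal^{<\omega}$.
\item[$\LF$] For each prime $\p$, each finitely generated $R_\p$-module which lies in $\Ccal$ is a direct summand of $X_\p$ for some $X\in\Ccal^{<\omega}$.
\end{enumerate}
If $\Ccal$ is closed under finite direct sums, then $\GL$ holds if and only if every map from a finitely generated module to a module in $\Ccal$ factors through a module in $\Ccal^{<\omega}$ \cite[Proposition 2.1]{Len83}. Also, $\GL$ implies $\LF$ \cite[Lemma 1.1]{DHL25}.

\subsection{Cotorsion pairs and filtrations}\label{ss:cotorsion}
The symbols $\Ccal^\perp$ and ${}^\perp\Ccal$ denote the orthogonal classes with respect to $\Ext^i_R$ for all $i>0$. By Eklof's lemma \cite[Lemma 6.2]{GT12}, ${}^\perp\Ccal$ is closed under transfinite extensions. If $\Tcal\subseteq\fgmod R$ contains $R$ and is closed under syzygies, then both $\Tcal^\perp$ and ${}^\perp(\Tcal^\perp)$ can be tested with $\Ext^1_R$ alone, and ${}^\perp(\Tcal^\perp)$ consists of the direct summands of $\Tcal$-filtered modules \cite[Corollary 6.14]{GT12}. We use the Hill Lemma in the following form.

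\begin{lem}[{\cite[Theorem 7.10]{GT12}}]\label{hill}
Let $\Tcal\subseteq\fgmod R$ and let $L$ be $\Tcal$-filtered. There is a family $\Hcal$ of submodules of $L$ with the following properties. It contains $0$ and $L$ and is closed under arbitrary sums. The module $H'/H$ is $\Tcal$-filtered whenever $H\subseteq H'$ belong to $\Hcal$. Each finite subset of $L$ lies in a finitely generated member of $\Hcal$.
\end{lem}

\subsection{Depth conditions and restricted dimensions}
For any module $M$ and prime $\p$ we set
$$\depth M_\p=\inf\{i\mid\Ext^i_R(R/\p,M)_\p\neq0\},$$
with $\inf\emptyset=\infty$. The usual depth lemma for short exact sequences follows from the long exact sequence of $\Ext$. If $L$ is an $R_\q$-module and $\p\not\subseteq\q$, then $\depth L_\p=\infty$.

A \emph{depth bound} is a function $\ef\colon\spec R\to\ZZ$ with $0\leq\ef(\p)\leq\depth R_\p$ for all $\p$. The class $\Ccal_\ef$ of the Introduction contains the flat modules and is closed under direct summands, extensions, syzygies, and direct limits.

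Let $\Ical_d$ be the class of modules of injective dimension at most $d$, let $\Ical_{<\infty}=\bigcup_d\Ical_d$, and let $\LI$ be the class of modules $I$ with $\id I_\p<\infty$ for all $\p$. (The injective dimension of $I_\p$ is the same over $R$ and over $R_\p$.) For $n\geq 0$ put
\begin{align*}
\RF_n&=\{M\mid\Tor_i^R(M,F)=0\text{ for all }i>n\text{ and all $F$ with }\fd F<\infty\},\\
\RP_n&=\{M\mid\Ext^i_R(M,I)=0\text{ for all }i>n\text{ and all }I\in\Ical_{<\infty}\},\\
\RPl_n&=\{M\mid\Ext^i_R(M,I)=0\text{ for all }i>n\text{ and all }I\in\LI\}.
\end{align*}
By \cite[Theorem 2.4(b) and Lemma 5.16]{CFF02}, we have $\RP_n\subseteq\RF_n$, $\RP_n^{<\omega}=\RF_n^{<\omega}$, and
\begin{equation}\label{eq:fn}
\RF_n=\Ccal_{\ef_n},\qquad\text{where }\ef_n(\p)=\max(0,\depth R_\p-n).
\end{equation}

Syzygies $\syz^iX$ of a finitely generated module $X$ are taken in a resolution by finitely generated free modules. They satisfy
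\begin{equation}\label{eq:syz}
\depth(\syz^iX)_\p\geq\min(\depth R_\p,\ \depth X_\p+i).
\end{equation}
For $e\geq0$, let $\Ecal_e$ be the class of modules with a finite filtration whose factors have the form $\syz^i(R/\q)$, with $i\geq e$ and $\q$ prime. Every $C\in\Ecal_e$ lies in ${}^\perp\Ical_e$ and satisfies $\depth C_\p\geq\min(\depth R_\p,e)$ for all $\p$.

\subsection{Variation of depth}
The first fact we need is due to Grothendieck.

\begin{lem}[{\cite[Proposition 6.10.6]{EGA}}]\label{generic}
Let $X\in\fgmod R$ and $\p\in\spec R$. There is $s\notin\p$ such that
$$\depth X_\q=\depth X_\p+\depth(R/\p)_\q$$
for all primes $\q\supseteq\p$ with $s\notin\q$.
\end{lem}

If $X_\p=0$, both sides are infinite. Note that the conditions $\Aone$ and $\Atwo$ make sense for any integer-valued function on $\spec R$.

\begin{lem}\label{badlocus}
Let $\eh\colon\spec R\to\ZZ$ satisfy $\Atwo$, and let $X\in\fgmod R$. Then the set $B=\{\q\mid\depth X_\q<\eh(\q)\}$ contains the minimal primes of its closure.
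\end{lem}
\begin{proof}
Let $\p$ be minimal in the closure of $B$. Then $B\cap V(\p)$ is dense in $V(\p)$. If $\p\notin B$, then Lemma~\ref{generic} and $\Atwo$ give
$$\depth X_\q=\depth X_\p+\depth(R/\p)_\q\geq\eh(\p)+\depth(R/\p)_\q\geq\eh(\q)$$
on a nonempty open subset of $V(\p)$, a contradiction.
\end{proof}

The next lemma explains the role of $\delta$. Its second part is the usual argument behind Grothendieck's finiteness theorem for local cohomology. We abbreviate $H^j_{\q R_\q}$ to $H^j_\q$.

\begin{lem}\label{delta}
Let $X\in\fgmod R$ and $\q\in\spec R$.
\begin{enumerate}
\item For each prime $\p\subseteq\q$ we have $\depth X_\q\leq\depth X_\p+\delta(\p,\q)$.
\item If $j<\depth X_\p+\delta(\p,\q)$ for all primes $\p\subsetneq\q$, then $H^j_\q(X_\q)$ has finite length over $R_\q$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $S=\widehat{R_\q}$ and $Y=X\otimes_RS$. If $P\in\spec S$ lies over $\p$, then $\depth Y_P=\depth X_\p+\depth(S/\p S)_P$ by \cite[Proposition 1.2.16]{BrH98}. Hence
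\begin{equation}\label{eq:delta}
\min\{\depth Y_P+\dim S/P\mid P\text{ lies over }\p\}=\depth X_\p+\delta(\p,\q).
\end{equation}
Now (1) follows from $\depth X_\q=\depth Y\leq\depth Y_P+\dim S/P$, see \cite[Lemma 9.3.2]{BrS98}.

For (2), write $S$ as a quotient of a complete regular local ring $T$ of dimension $d$. A nonmaximal prime $P$ of $S$ lies over some $\p\subsetneq\q$. Viewing $P$ as a prime of $T$, the Auslander--Buchsbaum formula and \eqref{eq:delta} give
$$\pd_{T_P}Y_P=d-\dim S/P-\depth Y_P<d-j$$
whenever $Y_P\neq0$. So $\Ext^{d-j}_T(Y,T)$ has finite length. By local duality its Matlis dual is $H^j_\q(X_\q)$.
\end{proof}

\section{Govorov--Lazard for classes defined by depth}\label{S:GL}
We start with a construction which kills one class in the lowest nonvanishing degree at a given prime.

\begin{lem}\label{kill}
Let $X\in\fgmod R$ and $\q\in\spec R$, and assume that $j=\depth X_\q\leq\depth R_\q$. Let $\xi\in\Ext^j_R(R/\q,X)$ be nonzero after localization at $\q$. There is a map $\varphi\colon X\to X'$ in $\fgmod R$ such that:
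\begin{enumerate}
\item A map $g\colon X\to M$ factors through $\varphi$ if and only if $g_*\xi=0$. In particular $\varphi_*\xi=0$.
\item If $\p\not\supseteq\q$, then $X'_\p$ is the direct sum of $X_\p$ and a free $R_\p$-module.
\item $\depth X'_\q\geq j$. If $j<\depth R_\q$, there is an exact sequence
$$0\to k(\q)\to H^j_\q(X_\q)\to H^j_\q(X'_\q)\to0.$$
\item If $j\geq1$, then $\varphi$ is injective with cokernel $\syz^{j-1}(R/\q)$, and for every prime $\p$ we have $\depth X'_\p\geq\min(\depth X_\p,\depth R_\p,j)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $j=0$, let $X'$ be the cokernel of $\xi\colon R/\q\to X$. Then (1) and (2) are clear, and (3) follows from the exact sequence $0\to k(\q)\to X_\q\to X'_\q\to0$.

Let $j\geq1$ and put $W=\syz^{j-1}(R/\q)$. Under the natural isomorphism $\Ext^j_R(R/\q,-)\cong\Ext^1_R(W,-)$, the class $\xi$ defines an extension
$$0\to X\xrightarrow{\varphi}X'\to W\to0.$$
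This gives (1). It also gives (2), since $W_\p$ is free when $\p\not\supseteq\q$.

For (3), localize at $\q$ and write $k=k(\q)$. As $j-1<\depth R$, the connecting maps along the resolution of $k$ show that $\depth W=j-1$, that $H^{j-1}_\q(W)\cong k$, and that $\Ext^{j-1}_R(k,W)\cong\Hom_R(k,k)$ is spanned by the class $\theta$ of the truncated resolution. The connecting map $\Ext^{j-1}_R(k,W)\to\Ext^j_R(k,X)$ sends $\theta$ to $\pm\xi\neq0$, so it is injective. Thus $\depth X'\geq j$. If $j<\depth R$, then also $H^j_\q(W)\cong H^1_\q(k)=0$, and the long exact sequence of local cohomology gives the stated sequence.

The inequality in (4) follows from (2) if $\p\not\supseteq\q$, and from (3) if $\p=\q$. If $\p\supsetneq\q$, then $\depth(R/\q)_\p\geq1$, so $\depth W_\p\geq\min(\depth R_\p,j)$ by \eqref{eq:syz}, and the depth lemma applies.
\end{proof}

We iterate this by noetherian induction, in the spirit of the construction of perverse coherent truncations \cite{AB10}. Part (2) below is needed only in Section~\ref{S:infinite}.

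\begin{prop}\label{approx}
Let $\ef$ be a depth bound satisfying $\Aone$ and $\Atwo$, and let $X\in\fgmod R$.
\begin{enumerate}
\item Every map $g\colon X\to M$ with $M\in\Ccal_\ef$ factors through a module in $\Ccal_\ef^{<\omega}$.
\item Let $r\geq1$ and assume that $\depth X_\p\geq\min(\ef(\p),r)$ for all $\p$. Then $X$ embeds in a module $Y\in\Ccal_\ef^{<\omega}$ with $Y/X\in\Ecal_{r-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $B(X)=\{\p\mid\depth X_\p<\ef(\p)\}$ and let $Z(X)$ be its closure. We use noetherian induction on $Z(X)$. If it is empty, then $X\in\Ccal_\ef^{<\omega}$. Otherwise fix a minimal prime $\q$ of $Z(X)$. By Lemma~\ref{badlocus}, $j=\depth X_\q$ satisfies $j<\ef(\q)\leq\depth R_\q$.

Choose $\xi\in\Ext^j_R(R/\q,X)$ which is nonzero at $\q$. Since $\Ext^j_R(R/\q,M)_\q=0$, we may multiply $\xi$ by an element outside $\q$ and assume that $g_*\xi=0$. Then $g$ factors through the map $X\to X'$ of Lemma~\ref{kill}. By part (2) of that lemma,
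$$Z(X')\subseteq Z(X)\cup V(\q)=Z(X).$$
No prime $\p\subsetneq\q$ lies in $Z(X)$. So for such primes $\Aone$ gives
$$j<\ef(\q)\leq\ef(\p)+\delta(\p,\q)\leq\depth X_\p+\delta(\p,\q),$$
and $H^j_\q(X_\q)$ has finite length by Lemma~\ref{delta}(2). By Lemma~\ref{kill}(3), passing to $X'$ lowers this length by one and keeps the depth at $\q$ at least $j$.

We repeat this step at the same prime $\q$ for as long as the depth at $\q$ is less than $\ef(\q)$. Each value of the depth occurs only finitely many times. Hence after finitely many steps, $g$ factors through some $X''\in\fgmod R$ with $Z(X'')\subseteq Z(X)$ and $\q\notin B(X'')$. If $\q$ were in $Z(X'')$, it would be minimal there, contrary to Lemma~\ref{badlocus}. So $Z(X'')\subsetneq Z(X)$, and the induction hypothesis applies.

(2) Run the same procedure with $M=0$. It reaches a module $Y\in\Ccal_\ef^{<\omega}$ after finitely many applications of Lemma~\ref{kill}. Suppose that the current module satisfies the inequalities in (2). Then $j<\ef(\q)$ forces $j\geq r$. By Lemma~\ref{kill}(4), the next map is injective with cokernel in $\Ecal_{r-1}$, and the next module satisfies the same inequalities. The claim follows by induction on the number of steps.
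\end{proof}

\begin{thm}\label{classification}
The following are equivalent for a depth bound $\ef$:
\begin{enumerate}
\item[(i)] $\Ccal_\ef$ satisfies $\GL$,
\item[(ii)] $\Ccal_\ef$ satisfies $\LF$,
\item[(iii)] for each prime $\p$ there is $X\in\Ccal_\ef^{<\omega}$ with $\depth X_\p=\ef(\p)$,
\item[(iv)] $\ef$ satisfies $\Aone$ and $\Atwo$.
\end{enumerate}
\end{thm}
\begin{proof}
$(i)\implies(ii)$: This holds for every class.

$(ii)\implies(iii)$: Let $L$ be the $\ef(\p)$-th syzygy of $k(\p)$ over $R_\p$. It has depth $\ef(\p)$ at $\p$, because $\ef(\p)\leq\depth R_\p$. It is free at the primes strictly contained in $\p$, and it has infinite depth at the remaining primes. So $L\in\Ccal_\ef$, and $L$ is a direct summand of $X_\p$ for some $X\in\Ccal_\ef^{<\omega}$. Then $\ef(\p)\leq\depth X_\p\leq\depth L=\ef(\p)$.

$(iii)\implies(iv)$: Fix $\p$ and take $X$ as in (iii). Since $\ef(\q)\leq\depth X_\q$ for all $\q$, Lemma~\ref{delta}(1) gives $\Aone$ and Lemma~\ref{generic} gives $\Atwo$.

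$(iv)\implies(i)$: This is Proposition~\ref{approx}(1).
\end{proof}

\subsection{Restricted flat dimension}

\begin{thm}\label{RF-GL}
For every ring $R$ and every $n\geq0$, the function $\ef_n$ satisfies $\Aone$ and $\Atwo$. Consequently, $\RF_n$ satisfies $\GL$ and $\LF$.
\end{thm}
\begin{proof}
The function $\p\mapsto\depth R_\p$ satisfies both conditions, by Lemmas~\ref{delta}(1) and~\ref{generic} with $X=R$. So does the zero function. Both conditions are preserved by adding a constant and by taking the maximum of two functions. Now apply \eqref{eq:fn} and Theorem~\ref{classification}.
\end{proof}

This also determines the exact range of the approximation results \cite[Theorem C]{Hol17} and \cite[Corollaries 4.4 and 5.5]{DHL25}.

\begin{cor}
The class $\RF_n^{<\omega}$ is preenveloping in $\fgmod R$ if and only if $\depth R_\p\leq\max(n,\depth R_\q)$ for all primes $\p\subseteq\q$.
\end{cor}
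\begin{proof}
By \cite[Theorem 4.2]{CB94}, the class is preenveloping if and only if its direct limit closure is closed under products. That closure is $\Ccal_{\ef_n}$ by Theorem~\ref{RF-GL}. A class $\Ccal_\ef$ is closed under products if and only if $\ef$ is order-preserving \cite{HHLG24}, and for $\ef_n$ this is the stated condition.
\end{proof}

\subsection{Further consequences of the classification}

\begin{cor}\label{CMquotient}
Let $R$ be a quotient of a Cohen--Macaulay ring and $\ef$ a depth bound. Then $\Ccal_\ef$ satisfies $\GL$ if and only if $\ef(\q)\leq\ef(\p)+\hgt(\q/\p)$ for all primes $\p\subseteq\q$.
\end{cor}
\begin{proof}
We always have $\delta(\p,\q)\leq\hgt(\q/\p)$, as one sees by taking $P$ to be a minimal prime of $\widehat A$. Let $R$ be a quotient of the Cohen--Macaulay ring $S$, and view $\p\subseteq\q$ as primes of $S$. This changes neither $(R/\p)_\q$ nor $\delta(\p,\q)$, and $\depth S_\q-\depth S_\p=\hgt(\q/\p)$. Apply Lemmas~\ref{delta}(1) and~\ref{generic} to the $S$-module $S$. We get $\delta(\p,\q)=\hgt(\q/\p)$ for all $\q\in V(\p)$, and $\depth(R/\p)_\q=\hgt(\q/\p)$ on a nonempty open subset of $V(\p)$. So the stated inequality is equivalent to $\Aone$ and implies $\Atwo$.
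\end{proof}

\begin{ex}
Some hypothesis on $R$ is needed in Corollary~\ref{CMquotient}. Ferrand and Raynaud \cite{FR70} constructed a two-dimensional local domain $A$ whose completion has an embedded prime $P$. Then $P\cap A=0$ and $\depth\widehat A_P+\dim\widehat A/P\leq1$. Let $R=A[[x]]$, with maximal ideal $\m$. Put $\ef(0)=\ef(xR)=0$, $\ef(\m)=2$, and $\ef(\p)=1$ for all other primes. This is a depth bound, and $\ef(\q)\leq\ef(\p)+\hgt(\q/\p)$ for all $\p\subseteq\q$. However $\delta(xR,\m)\leq1$, so $\Ccal_\ef$ fails $\GL$.
\end{ex}

A resolving subcategory $\mathcal X$ of $\fgmod R$ is \emph{dominant} if, for each prime $\p$, some syzygy of $k(\p)$ over $R_\p$ is a direct summand of $X_\p$ for some $X\in\mathcal X$.

\begin{cor}\label{dominant}
Over any ring $R$, the assignment $\ef\mapsto\Ccal_\ef^{<\omega}$ is a bijection from the depth bounds satisfying $\Aone$ and $\Atwo$ to the dominant resolving subcategories of $\fgmod R$.
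\end{cor}
\begin{proof}
Takahashi \cite[Theorem 5.4]{Tak21} proved that this assignment is a bijection on the depth bounds satisfying condition (iii) of Theorem~\ref{classification}. (He states it in terms of the function $\p\mapsto\depth R_\p-\ef(\p)$.)
\end{proof}

\section{Finite deconstructibility for restricted projective dimension}\label{S:FD}
For $n\geq0$ put
$$\Scal_n=\RP_n^{<\omega}=\RF_n^{<\omega},\qquad\Bcal_n=\Scal_n^\perp,\qquad\Acal_n={}^\perp\Bcal_n.$$
By \S\ref{ss:cotorsion}, $\Acal_n$ consists of the direct summands of $\Scal_n$-filtered modules. The class $\Bcal_n$ is closed under direct sums and localizations, since $\Scal_n\subseteq\fgmod R$.

\begin{lem}\label{Bn}
Let $N\in\Bcal_n$ and $\q\in\spec R$.
\begin{enumerate}
\item If $C\in\fgmod R$ and $\depth C_\p\geq\depth R_\p-n$ for all $\p\subseteq\q$, then $\Ext^1_R(C,N)_\q=0$.
\item $\id N_\q\leq\dim R_\q$.
\item $\Bcal_0=\LI$, and $\Acal_n\subseteq\RPl_n\subseteq\RP_n$.
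\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $C_\q\in\RF_n$. By Theorem~\ref{RF-GL}, $C_\q$ is a direct summand of $X_\q$ for some $X\in\Scal_n$. So $\Ext^1_R(C,N)_\q$ is a direct summand of $\Ext^1_R(X,N)_\q=0$.

(2) Let $h=\dim R_\q$. By \eqref{eq:syz}, part (1) applies to $C=\syz^h(R/J)$ for every ideal $J$. Hence $\Ext^{h+1}_R(R/J,N_\q)=0$, and the Baer criterion gives the claim.

(3) By (2), $\Bcal_0\subseteq\LI$. If $X\in\Scal_n$, $I\in\LI$, and $i>n$, then $\Ext^i_R(X,I)_\p\cong\Ext^i_R(X,I_\p)=0$ for all $\p$. Thus $\Scal_n\subseteq\RPl_n$. For $n=0$ this gives $\LI\subseteq\Bcal_0$, and for any $n$ Eklof's lemma gives $\Acal_n\subseteq\RPl_n$. The last inclusion is clear.
\end{proof}

In particular, $\RP_n$ or $\RPl_n$ satisfies $\FD$ if and only if it is contained in $\Acal_n$. The next lemma links $\Bcal_n$ to the modules used to define these two classes. We write $N^+=\Hom_\ZZ(N,\mathbb Q/\ZZ)$.

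\begin{lem}\label{cosyzygy}
For each $N\in\Bcal_n$ there is an exact sequence
$$0\to I\to E_{n-1}\to\cdots\to E_0\to N^{++}\to0$$
with all $E_i$ injective and $I\in\LI$. If $\id N<\infty$, then $\id I<\infty$.
\end{lem}
\begin{proof}
For $X\in\Scal_n$ we have $\Tor_1^R(X,N^+)\cong\Ext^1_R(X,N)^+=0$. By Theorem~\ref{RF-GL}, $\Tor_1^R(-,N^+)$ vanishes on $\RF_n$. Hence $\Ext^1_R(\RF_n,N^{++})=0$.

We claim that if $m\geq1$ and $\Ext^1_R(\RF_m,K)=0$, then there is an exact sequence $0\to K'\to E\to K\to0$ with $E$ injective and $\Ext^1_R(\RF_{m-1},K')=0$. Let $E\to K$ be the sum of all maps $E(R/\p)\to K$, for all primes $\p$, and let $K'$ be its kernel. Then $E$ is injective, and every map from an injective module to $K$ lifts to $E$.

Let $X\in\RF_{m-1}$, with injective envelope $E(X)$. If $\depth X_\p=0$, then $\depth R_\p\leq m-1$. Otherwise $\depth E(X)_\p=\infty$, and so
$$\depth(E(X)/X)_\p\geq\depth X_\p-1\geq\depth R_\p-m.$$
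Therefore $E(X)/X\in\RF_m$. It follows that every map $X\to K$ extends to $E(X)$, and hence lifts to $E$. Taking $X=R$ shows that $E\to K$ is surjective. For general $X$ we obtain $\Ext^1_R(X,K')=0$, proving the claim.

Applying the claim $n$ times gives the sequence, with $\Ext^1_R(\RF_0,I)=0$. So $I\in\Bcal_0=\LI$. The last assertion follows from $\id N^{++}=\fd N^+=\id N$.
\end{proof}

We name the condition from Theorem~\ref{ThmB}:
\begin{equation}\tag{$*_n$}
\dim R/\p<\infty\text{ for every prime $\p$ with }\depth R_\p\geq n.
\end{equation}
We first treat countably generated modules. The first step of the proof follows the method of \cite{BH08}.

\begin{prop}\label{countable}
Let $M$ be countably generated. Assume either that $M\in\RPl_n$, or that $M\in\RP_n$ and $(*_n)$ holds. Then $M\in\Acal_n$.
\end{prop}
\begin{proof}
Write $M$ as the union of a chain $X_0\subseteq X_1\subseteq\cdots$ of finitely generated submodules. As $M\in\RF_n$, each inclusion $X_j\to M$ factors through a module in $\Scal_n$ by Theorem~\ref{RF-GL}. Passing to a subsequence, we may assume that each inclusion $X_j\to X_{j+1}$ factors as $X_j\to M_j\to X_{j+1}$ with $M_j\in\Scal_n$. Then $M=\varinjlim M_k$, and $X_j\to M_k$ is injective for $k\geq j$. The telescope presentation of $M$ gives, for each module $N$, an exact sequence
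\begin{equation}\label{eq:milnor}
0\to{\varprojlim}^1\Hom_R(M_k,N)\to\Ext^1_R(M,N)\to\prod_k\Ext^1_R(M_k,N).
\end{equation}
For $k\geq j$, let $\Phi_{jk}(N)$ be the image of $\Hom_R(M_k,N)\to\Hom_R(X_j,N)$. Call $N$ \emph{stable} if for each $j$ the descending chain $(\Phi_{jk}(N))_k$ is eventually constant. Since the systems $(X_k)$ and $(M_k)$ are interleaved, this says that the tower $(\Hom_R(M_k,N))_k$ is Mittag-Leffler. By \eqref{eq:milnor}, it suffices to show that every $N\in\Bcal_n$ is stable.

\emph{Step 1: A module $N\in\Bcal_n$ is stable if $M\in\RPl_n$ or $\id N<\infty$.}
Take the direct sum of countably many copies of the sequence in Lemma~\ref{cosyzygy}. The injective modules and the class $\LI=\Bcal_0$ are closed under direct sums, and $\id I^{(\NN)}=\id I$. So in either case
$$\Ext^1_R(M,(N^{++})^{(\NN)})\cong\Ext^{n+1}_R(M,I^{(\NN)})=0.$$
By \eqref{eq:milnor}, ${\varprojlim}^1\Hom_R(M_k,N^{++})^{(\NN)}=0$. A tower $(G_k)$ of abelian groups with ${\varprojlim}^1G_k^{(\NN)}=0$ is Mittag-Leffler, by a theorem of Emmanouil \cite{Emm96}. Thus $N^{++}$ is stable.

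Extending a map $X_j\to N$ to $M_k$ amounts to solving a finite system of linear equations with constants in $N$. As $N$ is pure in $N^{++}$, we get
$$\Phi_{jk}(N)=\Hom_R(X_j,N)\cap\Phi_{jk}(N^{++}).$$
So $N$ is stable.

\emph{Step 2: If $(*_n)$ holds, then every $N\in\Bcal_n$ is stable.}
Fix $j$, and let $Z=V(J)$ be the closure of the set
$$\{\p\mid\depth(X_j)_\p<\depth R_\p-n+1\}.$$
The function $\p\mapsto\depth R_\p-n+1$ satisfies $\Atwo$, so the minimal primes $\p$ of $Z$ belong to this set by Lemma~\ref{badlocus}. They therefore have $\depth R_\p\geq n$, and $(*_n)$ gives $\dim R/J<\infty$. If $J$ has $m$ generators, then $\dim R_\q\leq\dim R/J+m$ for all $\q\in Z$.

By Lemma~\ref{Bn}(2), the module $N'=\bigoplus_{\q\in Z}N_\q\in\Bcal_n$ has finite injective dimension. So it is stable by Step 1. Since $\Phi_{jk}(N')=\bigoplus_{\q\in Z}\Phi_{jk}(N)_\q$, there is a single $k_0$ such that $\Phi_{jk}(N)_\q=\Phi_{jk_0}(N)_\q$ for all $k\geq k_0$ and all $\q\in Z$.

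Now let $\q\notin Z$ and $k\geq j$, and put $C=M_k/X_j$. No prime $\p\subseteq\q$ lies in $Z$, so for these primes
$$\depth C_\p\geq\min(\depth(X_j)_\p-1,\ \depth(M_k)_\p)\geq\depth R_\p-n.$$
By Lemma~\ref{Bn}(1), $\Ext^1_R(C,N)_\q=0$, and hence $\Phi_{jk}(N)_\q=\Hom_R(X_j,N)_\q$. We conclude that $\Phi_{jk}(N)=\Phi_{jk_0}(N)$ for all $k\geq k_0$.
\end{proof}

The reduction to the countable case is a closing-off argument of the kind used for projective dimension in \cite{AEJO01}.

\begin{lem}\label{filtration}
Let $\Kcal$ be $\RP_n$ or $\RPl_n$. Every $M\in\Kcal$ is filtered by countably generated modules from $\Kcal$.
\end{lem}
\begin{proof}
For $e\geq0$, let $\Tcal_e=({}^\perp\Ical_e)^{<\omega}$ in the first case and $\Tcal_e=\Scal_0$ in the second. Then $\Tcal_e^\perp$ is $\Ical_e$ by the Baer criterion, respectively $\LI$ by Lemma~\ref{Bn}(3). So a module lies in $\Kcal$ if and only if its $n$-th syzygy lies in ${}^\perp(\Tcal_e^\perp)$ for all $e$. Choose an exact complex
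$$F\colon\quad0\to F_n\to F_{n-1}\to\cdots\to F_0\to F_{-1}=M\to0$$
with $F_i$ free for $0\leq i<n$.

Call a family of submodules of a module \emph{rich} if it is closed under arbitrary sums (including the empty one) and each element lies in a countably generated member. A countable intersection of rich families is rich. Indeed, given an element, choose an increasing sequence of countably generated submodules containing it which visits each family infinitely often, and take the union.

Fix $e$. We have $F_n=\pi L$ for an idempotent endomorphism $\pi$ of a $\Tcal_e$-filtered module $L$. The family $\Hcal$ of Lemma~\ref{hill} and the family of $\pi$-invariant submodules of $L$ are both rich. Hence
$$\Hcal_e=\{\pi H\mid H\in\Hcal,\ \pi H\subseteq H\}$$
is a rich family in $F_n$. If $\pi H\subseteq\pi H'$ are two of its members, then $\pi H'/\pi H$ is a direct summand of $(H+H')/H$, and so it lies in ${}^\perp(\Tcal_e^\perp)$.

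Let $\Gcal_n=\bigcap_e\Hcal_e$. For $0\leq i<n$, let $\Gcal_i$ consist of the spans of subsets of a fixed basis of $F_i$. Let $\Gcal_{-1}$ consist of all submodules of $M$. These families are rich. Call a subcomplex $G\subseteq F$ \emph{good} if it is exact and $G_i\in\Gcal_i$ for all $i$.

Let $G$ be good and $x\in M$. The complex $F/G$ is exact, and submodules of countably generated modules are countably generated. So we can inductively choose countably generated members $U_i^0\subseteq U_i^1\subseteq\cdots$ of $\Gcal_i$ such that $x\in U_{-1}^0$, $\partial U_i^m\subseteq U_{i-1}^{m+1}$, and each cycle of $F/G$ in the image of $U_i^m$ is the boundary of an element in the image of $U_{i+1}^{m+1}$. Put $G'_i=G_i+\bigcup_mU_i^m$. Then $G'$ is a subcomplex, and $G'/G$ is exact with countably generated terms. Thus $G'$ is good and $x\in G'_{-1}$. The complex $G'/G$ exhibits $G'_n/G_n$ as an $n$-th syzygy of $G'_{-1}/G_{-1}$, so the latter module lies in $\Kcal$.

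Unions of chains of good subcomplexes are good. Transfinite iteration, starting from $G=0$, gives the required filtration of $M$.
\end{proof}

\begin{thm}\label{RP-FD}
For every ring $R$ and every $n\geq0$, we have $\RPl_n=\Acal_n$, and this class satisfies $\FD$. If $(*_n)$ holds, then $\RP_n=\Acal_n$, and so $\RP_n$ satisfies $\FD$.
\end{thm}
\begin{proof}
The class $\Acal_n$ is closed under transfinite extensions. Combine Lemma~\ref{filtration}, Proposition~\ref{countable}, and Lemma~\ref{Bn}(3).
\end{proof}

\section{Rings of infinite Krull dimension}\label{S:infinite}
It remains to show that $(*_n)$ is necessary. The idea is to kill infinitely many local cohomology classes of one module, in degrees tending to infinity. A given module of finite injective dimension detects only finitely many of these steps.

\begin{lem}\label{deep}
Let $e\geq0$, let $\p$ be a prime with $\dim R/\p>e$, and let $X_1,\dots,X_m\in\fgmod R$. There is a prime $\q\supseteq\p$ with $\depth(X_i)_\q=\depth(X_i)_\p+e$ for all $i$.
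\end{lem}
\begin{proof}
For $e=0$ take $\q=\p$. For $e\geq1$, choose a chain of primes $\p\subsetneq\p_1\subsetneq\cdots\subsetneq\p_{e+1}$, and an element $s\notin\p$ which works in Lemma~\ref{generic} for all $X_i$. The domain $(R/\p)_{\p_2}$ has dimension at least two. It thus has infinitely many primes of height one, and only finitely many of them contain $s$. So there is a prime $\p'$ with $\p\subsetneq\p'\subsetneq\p_2$, $\hgt(\p'/\p)=1$, and $s\notin\p'$. Then $\depth(X_i)_{\p'}=\depth(X_i)_\p+1$ and $\dim R/\p'>e-1$. We conclude by induction.
\end{proof}

\begin{thm}\label{RP-fail}
If $(*_n)$ fails, then there is a countably generated module in $\RP_n$ which is not in $\Acal_n$. In particular, $\RP_n$ does not satisfy $\FD$.
\end{thm}
\begin{proof}
Let $\p$ be a prime with $t=\depth R_\p\geq n$ and $\dim R/\p=\infty$. By Theorems~\ref{classification} and~\ref{RF-GL}, there is $M_0\in\Scal_n$ with $\depth(M_0)_\p=t-n$. Put $r_k=t+k+1$. We construct a chain $M_0\subseteq M_1\subseteq\cdots$ in $\Scal_n$, primes $\q_k$ with $\ef_n(\q_k)=r_k$, and classes $\xi_k\in\Ext^{r_k}_R(R/\q_k,M_0)$. Writing $T_k=\Ext^{r_k}_R(R/\q_k,-)_{\q_k}$, they will satisfy:
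\begin{enumerate}
\item[(a)] $M_{k+1}/M_k\in\Ecal_{t+k}$;
\item[(b)] the image of $\xi_k$ is nonzero in $T_k(M_k)$ and zero in $T_k(M_{k+1})$.
\end{enumerate}

Suppose that $M_k$ has been constructed. Then $C=M_k/M_0$ lies in $\Ecal_t$, so $\depth C_\p\geq t$. Apply Lemma~\ref{deep} to $R$, $M_0$, and $C$, with $e=n+k+1$. We obtain a prime $\q_k$ with
$$\depth R_{\q_k}=r_k+n,\qquad\depth(M_0)_{\q_k}=r_k,\qquad\depth C_{\q_k}\geq r_k.$$
Hence $\ef_n(\q_k)=r_k$, the module $T_k(M_0)$ is nonzero, and $T_k(M_0)\to T_k(M_k)$ is injective. In particular $\depth(M_k)_{\q_k}=r_k$. Choose $\xi_k$ with nonzero image in $T_k(M_0)$.

Lemma~\ref{kill} gives an embedding $M_k\subseteq X'$ which kills the image of $\xi_k$, such that $X'/M_k\in\Ecal_{r_k-1}$ and $\depth X'_\q\geq\min(\ef_n(\q),r_k)$ for all primes $\q$. By Proposition~\ref{approx}(2), $X'$ embeds in some $M_{k+1}\in\Scal_n$ with $M_{k+1}/X'\in\Ecal_{r_k-1}$. Then (a) and (b) hold.

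Let $M=\bigcup_kM_k$. For each $d\geq0$, the module $M/M_d$ is $\Ecal_d$-filtered by (a), so it lies in ${}^\perp\Ical_d$. As $M_d\in\RP_n$, we get $\Ext^{>n}_R(M,\Ical_d)=0$. Thus $M\in\RP_n$.

Suppose that $M$ is a direct summand of an $\Scal_n$-filtered module $L$, and let $\rho\colon L\to M$ be a retraction. By Lemma~\ref{hill}, there is a finitely generated submodule $H$ of $L$ containing $M_0$ such that $L/H$ is $\Scal_n$-filtered. In particular $L/H\in\RF_n$. Choose $k$ with $\rho(H)\subseteq M_k$. The inclusion $M_0\to M_k$ factors through $H$, so $\xi_k$ has nonzero image in $T_k(H)$. Since $\depth(L/H)_{\q_k}\geq r_k$, the map $T_k(H)\to T_k(L)$ is injective. So $\xi_k$ has nonzero image in $T_k(L)$. This contradicts (b), because $M_0\subseteq M_{k+1}\subseteq L$.
\end{proof}

Condition $(*_0)$ says that $\dim R<\infty$, and it implies $(*_n)$ for all $n$. This completes the proof of Theorem~\ref{ThmB}. We finish with an example which can be checked independently of the above.

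\begin{ex}\label{nagata}
Let $R$ be Nagata's regular domain of infinite Krull dimension \cite[Appendix A1, Example 1]{Nag62}. Its maximal ideals $\m_1,\m_2,\dots$ are generated by regular sequences $\mathbf a_i$ of lengths $d_i\to\infty$, and each nonzero element lies in only finitely many of them. Let $C_i$ be the cokernel of $\mathbf a_i\colon R\to R^{d_i}$. Then $\pd C_i=1$ and $\Ext^1_R(C_i,N)\cong N/\m_iN$ for every $N$. Let
$$0\to R\to M\to\bigoplus_iC_i\to0$$
be the extension with class $(1,1,\dots)\in\prod_iR/\m_i$. Then $\pd M\leq1$ and
$$\Ext^1_R(M,N)\cong\operatorname{coker}\Bigl(N\to\prod_iN/\m_iN\Bigr).$$
By self-duality of the Koszul complex, $N/\m_iN\cong\Ext^{d_i}_R(R/\m_i,N)$. If $\id N<\infty$, this vanishes for almost all $i$, and the cokernel is zero by the Chinese remainder theorem. So $M\in\RP_0$. The cokernel is nonzero for $N=\bigoplus_iR/\m_i$, so $M$ is not projective. As $R$ is regular, $\RP_0^{<\omega}$ consists of projective modules. Thus $\RP_0$ fails $\FD$.

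The threshold in Theorem~\ref{ThmB}(2) can take any value. Let $R'=R[x_1,\dots,x_m]$. A prime $\q$ of $R'$ with $\dim R'/\q=\infty$ contracts to zero in $R$, so $\depth R'_\q\leq m$. Equality holds for $\q=(x_1,\dots,x_m)$. Hence over $R'$ the class $\RP_n$ satisfies $\FD$ if and only if $n>m$.
\end{ex}

\begin{rem}\label{correction}
The module $M$ of Example~\ref{nagata} has restricted projective dimension $\Rpd M=0$ and Gorenstein projective dimension $\Gpd M=\pd M=1$. So the equality $\Gpd=\Rpd$ over Gorenstein rings in \cite[Corollary 3.2]{DHL25} does not extend to infinite Krull dimension. Neither does the consequence drawn in \cite[\S4]{DHL25} that all $\RP_n$ satisfy $\FD$ in the presence of a pointwise dualizing module. The reason is that ${}^\perp\Ical_{<\infty}$ is then strictly larger than ${}^\perp\LI$.

The example does not contradict the statements of \cite[Theorems A and B]{DHL25}, which in infinite Krull dimension concern Gorenstein and Cohen--Macaulay dimensions. Over any Gorenstein ring, \cite[Lemma 3.1]{DHL25} identifies the modules of Gorenstein projective dimension at most $n$ with $\RPl_n$. Thus Theorem~\ref{ThmB}(1) extends the projective half of \cite[Theorem A]{DHL25} to all commutative noetherian rings.
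\end{rem}

\end{document}
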